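\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\hP{\widehat{P}}
\def\tw{\widetilde{w}}
\def\ts{\widetilde{s}}
\def\CC{\mathcal{C}}
\def\tr{\operatorname{tr}}

\title[Low rank $\beta$-products]{Two low rank cases of the positivity conjecture for $\beta$-products and $\beta$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product $\hP_\mu(a)\hP_\mu(b)$ of two values of a normalized Jack polynomial is
conjectured to be the average of $\hP_\mu$ over a probability measure independent of $\mu$.
For $\beta=1,2,4$ this measure is the law of the spectrum of a product of two invariant
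random matrices. We construct it explicitly, in any number of variables and for every real
$\beta\ge 1$, when at most two entries of $b$ differ from $1$. For every positive integer
$\beta$ we do the same when three entries differ from $1$. Passing to the limit gives the
corresponding cases of the product formula for Bessel functions of type $A$. The proofs
rest on a recursion, valid in every rank and for all $\beta>0$, for chains of rank one
perturbations refined by the angles between consecutive steps.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $N\ge2$ and a real number $\beta=2\theta>0$. We call $a\in(0,\infty)^N$
{\it regular} if $a_1>\cdots>a_N$. A {\it step} from a regular $a$ is specified by a
{\it multiplier} $\tau>0$, $\tau\ne1$, and by positive {\it weights} $w_1,\ldots,w_N$
of sum $1$. It leads to the regular vector $y$ defined by
\begin{equation}
\prod_{i=1}^N\frac{z-y_i}{z-a_i}=1-(\tau-1)\sum_{i=1}^N\frac{w_ia_i}{z-a_i}.
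\label{eq:step}
\end{equation}
The vectors $y$ and $a$ strictly interlace. Setting $z=0$ gives $\prod y_i=\tau\prod a_i$,
and so each ratio $y_i/a_i$ lies between $1$ and $\tau$. A step with multiplier $1/\tau$
leads back from $y$ to $a$. Its weights $\tw_1,\ldots,\tw_N$, which we call the
{\it return weights}, are given by
\begin{equation}
\prod_{i=1}^N\frac{z-a_i}{z-y_i}=1-(\tau^{-1}-1)\sum_{i=1}^N\frac{\tw_iy_i}{z-y_i}.
\label{eq:return}
\end{equation}
For example, the step from $a=(3,1)$ with $\tau=\frac83$ and $w=(\frac1{10},\frac9{10})$
leads to $y=(4,2)$ and has $\tw=(\frac35,\frac25)$.

These quantities have a meaning in terms of matrices. Let $A$ be Hermitian with spectrum $a$,
let $v$ be a unit vector and put $g=(1+(\tau-1)vv^*)^{1/2}$. Then $y$ is the spectrum of
$gAg$, while $w$ and $\tw$ list the squared moduli of the coordinates of $v$ in
eigenbases of $A$ and of $gAg$.

A {\it random chain} with multipliers $\tau_1,\ldots,\tau_r$ is a sequence of steps
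$$
a=y^{(0)}\longrightarrow y^{(1)}\longrightarrow\cdots\longrightarrow y^{(r)}
$$
whose weights $w^{(1)},\ldots,w^{(r)}$ are independent, each with the Dirichlet density
proportional to $\prod_iw_i^{\theta-1}$. For general $\beta$ there are no vectors $v$ behind
such a chain. When $\beta\ge1$ we can nevertheless assign an angle to two consecutive steps.
Let $\xi$ have density proportional to $(1-\xi^2)^{(\beta-3)/2}$ on $(-1,1)$, or be a fair
sign if $\beta=1$. Following Kingman \cite{Kin}, for $\rho,\rho'\ge0$ we set
\begin{equation}
\rho\oplus\rho'=\rho+\rho'+2\xi\sqrt{\rho\rho'}.
\label{eq:oplus}
\end{equation}
Longer sums are formed from left to right with independent copies of $\xi$. The
{\it overlap} of the first two steps is
\begin{equation}
c=\tw^{(1)}_1w^{(2)}_1\oplus\tw^{(1)}_2w^{(2)}_2\oplus\cdots\oplus\tw^{(1)}_Nw^{(2)}_N .
\label{eq:overlap}
\end{equation}
By the Cauchy--Schwarz inequality, $0\le c\le1$.

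Let $P_\mu$ be the Jack polynomial in $N$ variables with parameter $\alpha=1/\theta$, and put
$\hP_\mu=P_\mu/P_\mu(1^N)$. We say that $a,b\in(0,\infty)^N$ form a {\it positive pair} if
there is a compactly supported probability measure $\nu_{a,b}$ on $(0,\infty)^N$ such that
\begin{equation}
\hP_\mu(a)\,\hP_\mu(b)=\int\hP_\mu(y)\,d\nu_{a,b}(y)
\qquad\hbox{for all $\mu$ with at most $N$ parts.}
\label{eq:conj}
\end{equation}
Up to the order of the coordinates such a measure is unique. Gorin and Marcus \cite{GM}
take \eqref{eq:conj} as the definition of the product of two invariant matrices for general
$\beta$, and it is conjectured that every pair is positive. The additive form of the
conjecture concerns the Bessel function $B(a,x)$ of type $A_{N-1}$ with multiplicity $\theta$.
It asks, for $a,b\in\R^N$, for a compactly supported probability measure $\nu$ with
\begin{equation}
B(a,x)\,B(b,x)=\int B(y,x)\,d\nu(y)\qquad\hbox{for all }x\in\mathbb{C}^N .
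\label{eq:conjadd}
\end{equation}
We refer to R\"osler \cite{Ros}, where a radial product formula is proved, and to \cite{BCG}.

Symmetric cones provide these measures for $\beta=1,2,4$, and for $\beta=8$ when $N=3$
\cite{FK}. For $N=2$ they come from the product formula for Gegenbauer functions. If a single
entry of $b$ differs from $1$, then $\nu_{a,b}$ is the law of one random step; see
\cite{OO}, \cite{KMS} and Proposition \ref{prop:rankone} below. Our first result identifies
the measure in the next case.

\begin{theorem}\label{thm:two}
Let $\beta\ge1$ be real and consider a random chain with multipliers $\tau_1,\tau_2$ starting
from a regular $a$. The overlap $c$ has the Beta law with parameters $\theta,(N-1)\theta$, and
for all $\mu$
\begin{equation}
\E\big[\hP_\mu(y^{(2)})\,\big|\,c\big]=\hP_\mu(a)\,\hP_\mu(b_+,b_-,1,\ldots,1),
\label{eq:two}
\end{equation}
where $b_\pm$ are the roots of $(z-\tau_1)(z-\tau_2)-c\,(\tau_1-1)(\tau_2-1)\,z$.
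\end{theorem}

In particular, for $b=(\tau_1,\tau_2,1,\ldots,1)$ the measure $\nu_{a,b}$ is the limit, as
$\eta\to0$, of the law of $y^{(2)}$ conditioned on $c\le\eta$. For integer $\beta$ we give in
Section 4 a similar construction with three steps, in which \eqref{eq:overlap} is replaced by
a random walk on a light cone. Together they yield the following.

\begin{theorem}\label{thm:pos}
Suppose that $r=2$ and $\beta\ge1$ is real, or that $r=3$ and $\beta$ is a positive integer.
Then for every $N\ge r$:
\begin{enumerate}
\item[a)] the pair $(a,b)$ is positive whenever at most $r$ entries of $b$ differ from $1$;
\item[b)] the product formula \eqref{eq:conjadd} holds whenever $b$ has at most $r$ nonzero
entries.
\end{enumerate}
\end{theorem}

No restriction is placed on $a$, and the exceptional entries of $b$ may lie on either side
of $1$ or $0$. Since \eqref{eq:conj} is homogeneous in $b$, it is enough in a) that $N-r$
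entries of $b$ coincide.

One instance of \eqref{eq:two} can be checked by hand. Take $\mu=(1)$, write
$|y|=\sum y_i$, $u=\tau_1-1$ and $v=\tau_2-1$, and multiply by $c$. Comparing the coefficients
of $1/z$ in \eqref{eq:step} and \eqref{eq:return} gives $\sum\tw_iy_i=\tau\sum w_ia_i$. The
first two moments of the Dirichlet law then give
$$
\E\big[c\,|y^{(2)}|\big]=\frac{|a|}{N}
\left(\frac{N+u}{N}+v\,\frac{\theta(N+u)+1+u}{N(N\theta+1)}\right).
$$
Theorem \ref{thm:two} predicts the value
$$
\frac{|a|}{N}\,\E\big[c\,(N+u+v+cuv)\big]=\frac{|a|}{N}
\left(\frac{N+u+v}{N}+uv\,\frac{\theta+1}{N(N\theta+1)}\right),
$$
and the two agree.

Our method is to refine the chain by all of its overlaps and to find a recursion for the
refined averages in which the starting point $a$ does not appear. For $m\ge0$ put
\begin{equation}
\gamma_m(\rho_1,\ldots,\rho_N)=\sum_{n_1+\cdots+n_N=m}\ \prod_{j=1}^N
\frac{\rho_j^{\,n_j}}{n_j!\,(\theta)_{n_j}},
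\label{eq:gamma}
\end{equation}
where $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$. For a chain of $r$ steps and
$m=(m_1,\ldots,m_{r-1})$ put
$$
\rho^{(k)}_j=(1-\tau_k^{-1})(\tau_{k+1}-1)\,\tw^{(k)}_jw^{(k+1)}_j,\qquad
\Gamma_m=\prod_{k=1}^{r-1}\gamma_{m_k}(\rho^{(k)}),
$$
with $\Gamma_m=0$ if some $m_k$ is negative. Fix signs $\epsilon_1,\ldots,\epsilon_r$ and a
polynomial $h$. Letting $\tau_k$ range over $(1,\infty)$ if $\epsilon_k=1$ and over $(0,1)$
if $\epsilon_k=-1$, we define for $\sigma\in\R^r$
\begin{equation}
\Phi_m(\sigma)=\int\E\big[h(y^{(r)})\,\Gamma_m\big]
\prod_{k=1}^r|\tau_k-1|^{N\theta-1}\tau_k^{-\sigma_k}\,d\tau_k .
\label{eq:Phi}
\end{equation}
We call $\sigma$ {\it large} if all the numbers $\epsilon_k\sigma_k$ exceed a suitable
constant, which may depend on $N,r,\theta,m$ and $h$. Writing $e_k$ for the $k$th unit
vector, we can now state the identity on which both theorems depend.

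\begin{theorem}\label{thm:rec}
For all $\theta>0$, all $r\ge2$, all $m$ and all large $\sigma$,
\begin{equation}
E_m(\sigma)\,\Phi_m(\sigma)=\sum_{k=1}^{r-1}
\Big(\Phi_{m-e_k}(\sigma+e_k-e_{k+1})-\Phi_{m-e_k}(\sigma)\Big),
\label{eq:rec}
\end{equation}
where
$$
E_m(\sigma)=\sum_{k=1}^{r-1}m_k(\sigma_k-\sigma_{k+1})+\sum_{k=1}^{r-1}m_k^2
-\sum_{k=1}^{r-2}m_km_{k+1}.
$$
\end{theorem}

We do not prove the full conjecture. The range $\beta<1$, the case $r=3$ with $\beta$ not an
integer, and all $r\ge4$ lie outside our positivity results.

The conjecture is a limiting form of the nonnegativity of the structure constants of Jack
and Macdonald polynomials, conjectured in the Jack case by Stanley \cite{Sta}; see \cite{GM}.
Recent work on Stanley's conjectures includes \cite{Mic}, \cite{Rem} and \cite{Rect}. The
bibliography of \cite{Rem} lists a Lean formalization concerning these conjectures and their
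Macdonald version, which we have not examined. A proof of nonnegativity in general would give
the existence statements of Theorem \ref{thm:pos} by a limit. It would not by itself give
Theorems \ref{thm:two} and \ref{thm:rec} or the construction of Section 4. We use nothing
about structure constants here.

Three sections follow. Section 2 collects the known facts we need and extracts from the
recursion the statement that we actually apply. Section 3 proves Theorem \ref{thm:rec}.
Section 4 contains the probabilistic arguments, and does not require reading Section 3.

\section{Auxiliary identities and a reduction}

The first three propositions are known and are given without proof. The first can be found in
\cite{Sta} and \cite[Chapter VI]{Mac}. Its part c) restates the fact that
$\prod_i(1-y_iz)^{-\theta}$ generates multiples of the $P_{(n)}$.

\begin{prop}\label{prop:jack}
\
\begin{enumerate}
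\item[a)] The $P_\mu$ with at most $N$ parts are a basis of the symmetric polynomials in $N$
variables. They have nonnegative coefficients, and $P_\mu(y_1,\ldots,y_N,0)=P_\mu(y_1,\ldots,y_N)$.
\item[b)] We have $(y_1\cdots y_N)^nP_\mu(y)=P_{\mu+(n^N)}(y)$ for $n\ge0$, and
$(y_1\cdots y_N)^nP_\mu(1/y)=P_{(n-\mu_N,\ldots,n-\mu_1)}(y)$ for $n\ge\mu_1$.
\item[c)] For Dirichlet weights $w$ we have $\hP_{(n)}(y)=\E\,(w_1y_1+\cdots+w_Ny_N)^n$.
\end{enumerate}
\end{prop}

The next two facts are due to Okounkov and Olshanski \cite{OO}. We state their integral
formula after the change of variables of Anderson \cite{And}; see also \cite{FR}.

\begin{prop}\label{prop:OO}
\
\begin{enumerate}
\item[a)] Let $x_1>\cdots>x_{N+1}$, let $(u_1,\ldots,u_{N+1})$ be Dirichlet with all parameters
$\theta$, and let $y_1,\ldots,y_N$ be the zeros of $\sum_iu_i/(z-x_i)$. If $\mu$ has at most
$N$ parts then $\E\,P_\mu(y)=k_\mu P_\mu(x)$, with $k_\mu$ independent of $x$.
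\item[b)] The function $B(y,x)$ is entire. If $x_1\ge\cdots\ge x_N\ge0$, then
$\hP_{\lfloor nx\rfloor}(e^{y/n})\to B(y,x)$ as $n\to\infty$, uniformly for $y$ in compact sets.
\end{enumerate}
\end{prop}

\begin{prop}[Gegenbauer's product formula {\cite[\S11.41]{Wat}, \cite{Kin}}]\label{prop:geg}
Let $\beta\ge1$ and $\phi(u)=\sum_{n\ge0}u^n/(n!\,(\theta)_n)$. For all $\rho,\rho'\ge0$ and all $u$,
$$
\E\,\phi\big(u(\rho\oplus\rho')\big)=\phi(u\rho)\,\phi(u\rho').
$$
\end{prop}

Let $S=\rho_1\oplus\cdots\oplus\rho_N$. Iterating this formula and extracting the coefficient
of $u^m$ gives
\begin{equation}
\E\,S^m=m!\,(\theta)_m\,\gamma_m(\rho_1,\ldots,\rho_N),
\label{eq:moments}
\end{equation}
which accounts for the definition \eqref{eq:gamma}. Since $\sqrt\rho$, $\sqrt{\rho'}$ and
$\sqrt{\rho\oplus\rho'}$ are the sides of a triangle, we also have
\begin{equation}
\big|\sqrt S-\sqrt{\rho_i}\,\big|\le\sum_{j\ne i}\sqrt{\rho_j}\qquad\hbox{for every }i.
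\label{eq:triangle}
\end{equation}
For integer $\beta$, the variable $S$ has the law of $|\sum_j\sqrt{\rho_j}\,\omega_j|^2$, where
the $\omega_j$ are independent uniform unit vectors in $\R^\beta$. Variables of the same kind as
\eqref{eq:overlap} occur in the work of Griffiths and Span\`o \cite{GS} on kernel polynomials
for the Dirichlet law.

The base case of our recursion is the known formula for one step. We include its derivation
from Proposition \ref{prop:OO}.

\begin{prop}\label{prop:rankone}
For a random step $a\to y$ with multiplier $\tau$ we have
$\E\,\hP_\mu(y)=\hP_\mu(a)\,\hP_\mu(\tau,1,\ldots,1)$.
\end{prop}

\begin{proof}
By \eqref{eq:step}, $f(\tau,a)=\E\,P_\mu(y)$ is a polynomial in $\tau$ and $a$. Apply
Proposition \ref{prop:OO} a) with $x=(a,0)$. We may write $u=((1-\tau)w,\tau)$, where $w$ is
Dirichlet and $\tau$ is an independent Beta variable. Then $z\sum_iu_i/(z-x_i)$ is the right
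side of \eqref{eq:step}. Using $\mu+(n^N)$ in place of $\mu$ and dividing by
$(a_1\cdots a_N)^n$, we get
$$
\E\big[\tau^nf(\tau,a)\big]=k_{\mu+(n^N)}P_\mu(a)\qquad\hbox{for all }n\ge0 .
$$
These moments determine the polynomial $\tau\mapsto f(\tau,a)/P_\mu(a)$, which is therefore
independent of $a$. As $a\to1^N$ the entries of $y$ tend to $\tau,1,\ldots,1$, so this
polynomial is $\hP_\mu(\tau,1,\ldots,1)$.
\end{proof}

\begin{prop}\label{prop:closed}
If $(a,b)$ is a positive pair, then $\nu_{a,b}$ is supported on the compact set where
\begin{equation}
\max y\le\max a\,\max b\qquad\hbox{and}\qquad\prod y_i=\prod a_ib_i .
\label{eq:support}
\end{equation}
The set of positive pairs is closed in $(0,\infty)^{2N}$ and is preserved by
$(a,b)\mapsto(1/a,1/b)$.
\end{prop}

\begin{proof}
The cases $\mu=(1^N)$ and $\mu=(2^N)$ of \eqref{eq:conj} show that $\prod y_i$ has mean
$\prod a_ib_i$ and variance zero. By Proposition \ref{prop:jack} c),
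$$
\int\E\Big(\sum w_iy_i\Big)^nd\nu_{a,b}\le(\max a\,\max b)^n\qquad\hbox{for all }n .
$$
Hence $\sum w_iy_i\le\max a\,\max b$ almost surely. Since the law of $w$ has full support,
\eqref{eq:support} follows. Along a convergent sequence of positive pairs the measures thus
stay on one compact set, and any weak limit point satisfies \eqref{eq:conj} for the limit
pair. The last assertion follows from \eqref{eq:support} and Proposition \ref{prop:jack} b).
\end{proof}

We can now explain the plan. By \eqref{eq:moments}, Theorem \ref{thm:two} requires that
$\E[\hP_\mu(y^{(2)})\Gamma_m]$ be $\hP_\mu(a)$ times a quantity that does not involve $a$.
Conversely, once this is known, the quantity can be computed by letting $a\to1^N$, where the
chain becomes elementary. What we need from the recursion is thus the following.

\begin{theorem}\label{thm:fact}
For all $\theta>0$, all multipliers $\tau_1,\ldots,\tau_r$ and all $m$ and $\mu$, the ratio
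\begin{equation}
\E\big[\hP_\mu(y^{(r)})\,\Gamma_m\big]\Big/\hP_\mu(a)
\label{eq:ratio}
\end{equation}
does not depend on the regular vector $a$.
\end{theorem}

\begin{prop}
Theorem \ref{thm:rec} implies Theorem \ref{thm:fact}.
\end{prop}

\begin{proof}
Take $h=\hP_\mu$ and two regular vectors $a,a'$. Let $D_m(\sigma)$ be the difference between
the values of $\Phi_m(\sigma)/\hP_\mu(a)$ at these two vectors. The $D_m$ satisfy
\eqref{eq:rec}, and $r$ applications of Proposition \ref{prop:rankone} give $D_0=0$. For
$m\ne0$ the affine function $E_m$ is not constant, so it is nonzero on a dense set. By
induction on $\sum m_k$ and continuity, $D_m(\sigma)=0$ for all large $\sigma$.

In the variables $|\log\tau_k|$ the integral \eqref{eq:Phi} is a Laplace transform. By its
uniqueness, the two ratios \eqref{eq:ratio} agree for almost all $\tau$ with the given signs.
They are continuous in $\tau$ by dominated convergence, and the signs were arbitrary.
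\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

We will write the difference of the two sides of \eqref{eq:rec} as the integral of a
divergence in the intermediate vectors $y^{(1)},\ldots,y^{(r-1)}$. Put
$$
Q_k(z)=\prod_j\big(z-y^{(k)}_j\big),\qquad \pi_k=\prod_jy^{(k)}_j,\qquad
\Delta_k=\prod_{i<j}\big(y^{(k)}_i-y^{(k)}_j\big),
$$
so that $\tau_k=\pi_k/\pi_{k-1}$. We combine multipliers and weights by setting
\begin{equation}
s^{(k)}=(\tau_k-1)\,w^{(k)},\qquad \ts^{(k)}=(1-\tau_k^{-1})\,\tw^{(k)}.
\label{eq:s}
\end{equation}
Up to a factor that depends only on $N,r,\theta$, and which we ignore,
\begin{equation}
\Phi_m(\sigma)=\int h(y^{(r)})\,\Gamma_m\prod_k\tau_k^{-\sigma_k}\,dM,
\qquad dM=\prod_{k,i}\big|s^{(k)}_i\big|^{\theta-1}ds^{(k)}_i .
\label{eq:dM}
\end{equation}
Here the domain is given by $\epsilon_ks^{(k)}_i>0$ and $\tau_k=1+\sum_is^{(k)}_i>0$. Taking
residues in \eqref{eq:step} and \eqref{eq:return} we find, with $y_j=y^{(k)}_j$,
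\begin{equation}
s^{(k+1)}_j=-\frac{Q_{k+1}(y_j)}{y_jQ_k'(y_j)},\qquad
\ts^{(k)}_j=\frac{Q_{k-1}(y_j)}{y_jQ_k'(y_j)}.
\label{eq:residues}
\end{equation}
Since $\rho^{(k)}_j=\ts^{(k)}_js^{(k+1)}_j$, this gives
\begin{equation}
R^{(k)}_j:=y_j\,\rho^{(k)}_j=-\frac{Q_{k-1}(y_j)\,Q_{k+1}(y_j)}{y_j\prod_{l\ne j}(y_j-y_l)^2}.
\label{eq:R}
\end{equation}

\begin{lemma}\label{lem:W}
In the coordinates $y^{(1)},\ldots,y^{(r)}$ we have $dM=W\,dy$, where
\begin{equation}
W=\prod_{k=1}^r\pi_{k-1}^{-\theta}\,\Delta_k\,\Delta_{k-1}^{1-2\theta}
\prod_{i,j}\big|y^{(k)}_j-y^{(k-1)}_i\big|^{\theta-1}.
\label{eq:W}
\end{equation}
The domain is the open polyhedron of positive vectors such that $y^{(k)}$ strictly interlaces
$y^{(k-1)}$, from above if $\epsilon_k=1$ and from below if $\epsilon_k=-1$.
\end{lemma}

\begin{proof}
For fixed $y^{(k-1)}$, the first formula in \eqref{eq:residues} inverts the map
$s^{(k)}\mapsto y^{(k)}$ on the stated domain. It gives
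$$
\prod_i\big|s^{(k)}_i\big|=\frac{\prod_{i,j}|y^{(k)}_j-y^{(k-1)}_i|}{\pi_{k-1}\Delta_{k-1}^2}
\qquad\hbox{and}\qquad
\frac{\partial s^{(k)}_i}{\partial y^{(k)}_j}=\frac{s^{(k)}_i}{y^{(k)}_j-y^{(k-1)}_i}.
$$
By Cauchy's determinant the Jacobian has absolute value $\Delta_k/(\pi_{k-1}\Delta_{k-1})$.
The full change of variables is block triangular, so multiplying over $k$ gives \eqref{eq:W}.
\end{proof}

For $1\le k\le r-1$ let $\partial_{kj}$ denote the derivative in $y^{(k)}_j$, with all other
$y$ coordinates fixed. The right side of \eqref{eq:rec} comes from the following summation.

\begin{lemma}\label{lem:sum}
For $1\le k\le r-1$ we have $\ \sum_j\partial_{kj}R^{(k)}_j=\tau_{k+1}/\tau_k-1$.
\end{lemma}

\begin{proof}
Let $F(z)=Q_{k-1}(z)Q_{k+1}(z)/\big(zQ_k(z)^2\big)$ and write $F(z)=G_j(z)/(z-y_j)^2$.
The function $G_j$ does not involve $y_j$, and $R^{(k)}_j=-G_j(y_j)$ by \eqref{eq:R}. Hence
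$-\partial_{kj}R^{(k)}_j=G_j'(y_j)$ is the residue of $F$ at $y_j$. The only other pole is at
$0$, with residue $\pi_{k-1}\pi_{k+1}/\pi_k^2=\tau_{k+1}/\tau_k$. The residues add up to $1$,
because $zF(z)\to1$ at infinity.
\end{proof}

Let $U=W\prod_k\tau_k^{-\sigma_k}$. For an array $n=(n_{kj})$ of nonnegative integers, with
$1\le k\le r-1$ and $1\le j\le N$, put
$$
\rho^{[n]}=\prod_{k,j}\frac{\big(\rho^{(k)}_j\big)^{n_{kj}}}{n_{kj}!\,(\theta)_{n_{kj}}}.
$$
Thus $\Gamma_m$ is the sum of the $\rho^{[n]}$ over the arrays with row sums
$m_1,\ldots,m_{r-1}$.

\begin{prop}\label{prop:div}
With $n$ running over the arrays with row sums $m$,
\begin{equation}
\sum_n\sum_{k,j}n_{kj}\,\partial_{kj}\big(y^{(k)}_j\,U\rho^{[n]}\big)
=U\left(\sum_{k=1}^{r-1}\Big(\frac{\tau_{k+1}}{\tau_k}-1\Big)\Gamma_{m-e_k}
-E_m(\sigma)\,\Gamma_m\right).
\label{eq:div}
\end{equation}
\end{prop}

\begin{proof}
Fix $k,j$, and write $y_l=y^{(k)}_l$, $D=y_j\partial_{kj}$ and
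$\lambda_{kj}=D\log|R^{(k)}_j|$. Comparing \eqref{eq:W} with \eqref{eq:R}, we see that as a
function of $y_j$ alone
$$
y_jU=\hbox{const}\cdot\big|R^{(k)}_j\big|^{\theta-1}\,y_j^{\sigma_{k+1}-\sigma_k}.
$$
By \eqref{eq:R}, the factors of $\rho^{[n]}$ that involve $y_j$ satisfy
$$
D\log\big|\rho^{(k)}_j\big|=\lambda_{kj}-1,\qquad
D\log\big|\rho^{(k)}_l\big|=\frac{-2y_j}{y_j-y_l}\quad(l\ne j),\qquad
D\log\big|\rho^{(k\pm1)}_l\big|=\frac{y_j}{y_j-y^{(k\pm1)}_l}.
$$
With the convention $n_{0l}=n_{rl}=0$, it follows that
\begin{align}
\frac{n_{kj}\,\partial_{kj}\big(y_jU\rho^{[n]}\big)}{U\rho^{[n]}}
&=n_{kj}(n_{kj}+\theta-1)\,\lambda_{kj}+n_{kj}(\sigma_{k+1}-\sigma_k)-n_{kj}^2\nonumber\\
&\qquad-\sum_{l\ne j}\frac{2\,n_{kj}n_{kl}\,y_j}{y_j-y_l}
+\sum_{\pm}\sum_l\frac{n_{kj}\,n_{k\pm1,l}\;y_j}{y_j-y^{(k\pm1)}_l}.
\label{eq:term}
\end{align}
Now sum over $k$ and $j$. In the second line each pair of points occurs twice, and
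$\frac{x}{x-x'}+\frac{x'}{x'-x}=1$. The second line therefore contributes
$$
-2\sum_k\sum_{j<l}n_{kj}n_{kl}+\sum_km_km_{k+1}.
$$
Hence all the terms of \eqref{eq:term} other than the first add up to $-E_m(\sigma)$.

The first term vanishes if $n_{kj}=0$. Otherwise let $n'$ be $n$ with $n_{kj}$ lowered by one.
Then
$$
n_{kj}(n_{kj}+\theta-1)\,\lambda_{kj}\,\rho^{[n]}
=\lambda_{kj}\,\rho^{(k)}_j\,\rho^{[n']}=\big(\partial_{kj}R^{(k)}_j\big)\,\rho^{[n']}.
$$
Summing over $n$ turns $\rho^{[n']}$ into $\Gamma_{m-e_k}$, and Lemma \ref{lem:sum} evaluates
the remaining sum over $j$.
\end{proof}

It remains to integrate \eqref{eq:div}. Put $T=\prod_k\max(\tau_k,1/\tau_k)$, and let $C$ denote
constants independent of the chain. Each of $y^{(k)}_j$, $1/y^{(k)}_j$, $|s^{(k)}_j|$ and
$|\ts^{(k)}_j|$ is at most $CT$, while
$$
\prod_k\tau_k^{-\sigma_k}\le T^{-\min_k\epsilon_k\sigma_k}.
$$
So for any $\Theta>0$ and all large $\sigma$, the integral \eqref{eq:dM} converges absolutely and
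is holomorphic in $\theta$ on the strip $0<\operatorname{Re}\theta<\Theta$. Here the polynomial
$h$ is held fixed as $\theta$ varies.

\begin{lemma}\label{lem:ibp}
If $\theta>1$ and $\sigma$ is large, then
$\int h(y^{(r)})\,\partial_{kj}\big(y^{(k)}_jU\rho^{[n]}\big)\,dy=0$ for $1\le k\le r-1$.
\end{lemma}

\begin{proof}
We first check absolute convergence. Let $g_k$ be the least distance between two entries of
$y^{(k)}$, and let $d_k$ be the least distance between an entry of $y^{(k)}$ and one of
$y^{(k-1)}$. Interlacing gives $g_k\ge d_k$. Every entry $y$ of $y^{(k)}$ satisfies
$$
\sum_i\frac{s^{(k)}_iy^{(k-1)}_i}{y-y^{(k-1)}_i}=1,
$$
and all the $y^{(k-1)}_i$ except the nearest are at distance at least $g_{k-1}/2$ from $y$.
Isolating the term of the nearest one gives
$$
\frac1{d_k}\le CT^3\Big(1+\frac1{g_{k-1}}\Big)\sum_i\frac1{|s^{(k)}_i|}.
$$
By induction on $k$, all the $1/d_k$ and $1/g_k$ are bounded by
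$$
CT^{3r}\prod_k\Big(1+\sum_i\frac1{|s^{(k)}_i|}\Big).
$$
The logarithmic derivatives in the proof of Proposition \ref{prop:div} obey the same bound with
one more factor $T$. In the expanded product each $|s^{(k)}_i|$ has exponent $0$ or $-1$. Since
$\theta>1$, the integral converges absolutely for large $\sigma$.

We may therefore integrate first in $y^{(k)}_j$, on which $h(y^{(r)})$ does not depend. This
variable ranges over an interval, and it suffices to see that $y^{(k)}_jU\rho^{[n]}$ tends to zero
at both ends. A finite positive end is an entry of $y^{(k\pm1)}$. There $W\to0$, while the other
factors stay bounded. The end $\infty$ occurs only when $(\epsilon_k,\epsilon_{k+1})=(1,-1)$, and
the end $0$ only when $(\epsilon_k,\epsilon_{k+1})=(-1,1)$. In both cases, for large $\sigma$,
the factor $(y^{(k)}_j)^{\sigma_{k+1}-\sigma_k}$ overcomes the fixed power growth of the others.
\end{proof}

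\begin{proof}[Proof of Theorem \ref{thm:rec}]
Multiply \eqref{eq:div} by $h(y^{(r)})$ and integrate. For $\theta>1$ the left side gives zero by
Lemma \ref{lem:ibp}. On the right side, the factor $\tau_{k+1}/\tau_k$ replaces $\sigma$ by
$\sigma+e_k-e_{k+1}$. This is \eqref{eq:rec}. The threshold for $\sigma$ can be chosen uniformly
for $\theta$ in a bounded range, and both sides are holomorphic in $\theta$. Hence
\eqref{eq:rec} holds for all $\theta>0$.
\end{proof}

\section{The probabilistic side}

Both of our constructions end with the same argument, which we give first.

\begin{lemma}\label{lem:transfer}
Suppose that for each regular $a$ we have a random pair $(y,Z)$, with $Z$ in a fixed Euclidean
space, $y$ decreasing, and $C^{-1}\le y_j/a_j\le C$ for a fixed constant $C$. Assume the following.
\begin{enumerate}
\item[(i)] For each $\mu$ and each bounded Borel function $g$, the ratio
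$\E[\hP_\mu(y)g(Z)]/\hP_\mu(a)$ is independent of $a$.
\item[(ii)] There is a Borel map $Z\mapsto\chi_Z$ to monic polynomials, independent of $a$, such
that the coefficients of $\prod_j(z-y_j)-\chi_Z(z)$ tend to zero in probability as $a\to1^N$.
\end{enumerate}
Then the roots $b(Z)$ of $\chi_Z$ are almost surely positive, their law is the limit of the law
of $y$ as $a\to1^N$, and
\begin{equation}
\E\big[\hP_\mu(y)\,\big|\,Z\big]=\hP_\mu(a)\,\hP_\mu\big(b(Z)\big).
\label{eq:transfer}
\end{equation}
Moreover $(a,b)$ is positive for every $a\in(0,\infty)^N$ and every $b$ in the support of the law
of $b(Z)$.
\end{lemma}

\begin{proof}
By (i) with $\mu=\emptyset$, the law of $Z$ does not depend on $a$. By (ii), $\prod_j(z-y_j)$
converges in law to $\chi_Z$. The monic polynomials of degree $N$ with all roots in
$[1/(2C),2C]$ form a compact set, which therefore contains $\chi_Z$ almost surely. On this set
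$\hP_\mu$ of the roots is a uniformly continuous function of the coefficients. Letting
$a\to1^N$, we find that the ratio in (i) equals $\E[\hP_\mu(b(Z))g(Z)]$. This is
\eqref{eq:transfer}.

There are countably many $\mu$. So for almost every $Z$, the conditional law of $y$ satisfies
\eqref{eq:conj} with $b=b(Z)$. The last assertion now follows from Proposition \ref{prop:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We apply the lemma to $y=y^{(2)}$ and $Z=c$. By \eqref{eq:moments}, the conditional expectation of
$c^m$ given the chain is $\Gamma_m$ times a factor depending only on $m,\theta,\tau_1,\tau_2$.
Thus Theorem \ref{thm:fact} gives (i) for $g(c)=c^m$. A finite measure on $[0,1]$ is determined by
its moments, so (i) holds for all $g$.

For (ii), fix the weights and let $a\to1^N$. The right side of \eqref{eq:step} for the first step
tends to $(z-\tau_1)/(z-1)$. Hence one entry $y^{(1)}_i$ tends to $\tau_1$ and the others tend to
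$1$, where $i=1$ if $\tau_1>1$ and $i=N$ if $\tau_1<1$. The residue of \eqref{eq:return} at
$y^{(1)}_i$ tends to $\tau_1-1$. This means that $\tw^{(1)}_i\to1$, and the other return weights
tend to $0$. By \eqref{eq:triangle}, $c$ tends to $u=w^{(2)}_i$, which has the Beta law with
parameters $\theta,(N-1)\theta$. Finally \eqref{eq:step} for the second step gives
\begin{align*}
\prod_j\big(z-y^{(2)}_j\big)\ \longrightarrow\ &
(z-1)^{N-1}(z-\tau_1)\left(1-(\tau_2-1)\Big(\frac{u\tau_1}{z-\tau_1}+\frac{1-u}{z-1}\Big)\right)\\
=\ &(z-1)^{N-2}\Big((z-\tau_1)(z-\tau_2)-u\,(\tau_1-1)(\tau_2-1)\,z\Big).
\end{align*}
So (ii) holds, with $\chi_c$ obtained from this polynomial by replacing $u$ with $c$.
\end{proof}

Since $0$ is in the support of the law of $c$, Lemma \ref{lem:transfer} shows that
$\big(a,(\tau_1,\tau_2,1,\ldots,1)\big)$ is a positive pair. Proposition \ref{prop:closed} allows
$\tau_1$ or $\tau_2$ to equal $1$. This proves Theorem \ref{thm:pos} a) for $r=2$.

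\medskip
We turn to three steps, so from now on $\beta$ is a positive integer and $N\ge3$. The recursion
controls only consecutive overlaps, whereas we must also control the overlap of the first step with
the third. We will recover it from a symmetry that mixes the first two steps.

Let $V$ be the space of triples $X=(X_{11},X_{22},X_{12})$ with $X_{11},X_{22}\in\R$ and
$X_{12}\in\R^\beta$. This is the Jordan algebra of rank two of \cite{FK}, but we need only the
following notation:
$$
\tr X=X_{11}+X_{22},\qquad \det X=X_{11}X_{22}-|X_{12}|^2,\qquad I=(1,1,0),
$$
$$
\overline X=(\tr X)I-X,\qquad
\langle X,Y\rangle=X_{11}Y_{11}+X_{22}Y_{22}+2X_{12}\cdot Y_{12}.
$$
The group $K=O(\beta+1)$ acts on $V$ by fixing $\tr X$ and acting in the usual way on the vector
$(\frac12(X_{11}-X_{22}),X_{12})$. It respects all of this structure, and it is transitive on the
elements of trace $1$ in the light cone
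$$
\CC=\{X\in V:\ \det X=0,\ \tr X\ge0\}.
$$
Every $X$ can be written $h_+f_++h_-f_-$, where $h_+\ge h_-$ are its {\it eigenvalues} and the
pair $(f_+,f_-)$ is in the $K$-orbit of $((1,0,0),(0,1,0))$.

Our first observation is that the operation \eqref{eq:oplus} can be performed in all directions of
$\CC$ at once.

\begin{lemma}\label{lem:cone}
To $p,p'\in\CC$ we can assign a random element $p\oplus p'\in\CC$, whose law is a measurable and
$K$-equivariant function of $(p,p')$, such that for every $f\in\CC$ the variable
$\langle p\oplus p',f\rangle$ has the law of $\langle p,f\rangle\oplus\langle p',f\rangle$.
\end{lemma}

\begin{proof}
If $p=\rho X$ and $p'=\rho'X$ for some $X\in\CC$ and $\rho,\rho'\ge0$, take
$p\oplus p'=(\rho\oplus\rho')X$. Otherwise consider the form
$[X,Y]=\frac12\langle X,\overline Y\rangle$. It has signature $(1,\beta+1)$ and satisfies
$[X,X]=\det X$. We have $\delta=2[p,p']>0$, and the orthogonal complement $\Pi$ of $p$ and $p'$
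for this form is negative definite of dimension $\beta$. Choose $\zeta$ uniformly on the sphere
$-[\zeta,\zeta]=\delta$ in $\Pi$, and set
$$
p\oplus p'=p+p'+\zeta .
$$
Its determinant is zero and $[p\oplus p',p]>0$, so it lies in $\CC$.

Write $\overline f=xp+x'p'+\zeta'$ with $\zeta'\in\Pi$. Then $\langle p,f\rangle=x'\delta$ and
$\langle p',f\rangle=x\delta$, while $\det\overline f=0$ gives $-[\zeta',\zeta']=xx'\delta$.
Consequently $\langle\zeta,f\rangle=2[\zeta,\zeta']$ has the law of
$2\xi\sqrt{xx'\delta^2}=2\xi\sqrt{\langle p,f\rangle\langle p',f\rangle}$.
\end{proof}

Next we give a $K$-invariant description of two steps. Parametrize $\CC$, up to a null set, by
$p=(s,|v|^2,\sqrt s\,v)$ with $s>0$ and $v\in\R^\beta$, and put $dp=s^{\theta-1}ds\,dv$. In terms
of $t=\tr p$, $u=(p_{11}-p_{22})/t$ and $\omega=v/|v|$, this measure is a multiple of
$$
t^{\beta-1}dt\cdot(1-u^2)^{\theta-1}du\,d\omega .
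$$
The second factor is the uniform measure on the unit sphere of $\R^{\beta+1}$, so $dp$ is
$K$-invariant. For regular $a$ and $p_1,\ldots,p_N\in\CC$ define
$$
H=\sum_ip_i,\qquad L(z)=I-\sum_i\frac{a_i\,p_i}{z-a_i},
$$
and note that $L(0)=I+H$. We take the zeros of $L_{11}$ as coordinates, as in Sklyanin's separation
of variables \cite{Skl}. As before $Q_k(z)=\prod_j(z-y^{(k)}_j)$, and we use the notation
\eqref{eq:s}.

\begin{lemma}\label{lem:sov}
Almost every $(p_1,\ldots,p_N)$ determines a chain $a\to y^{(1)}\to y^{(2)}$ with $\tau_1,\tau_2>1$,
and unit vectors $\omega_1,\ldots,\omega_N\in\R^\beta$, such that
\begin{equation}
Q_1=Q_0L_{11},\qquad Q_2=Q_0\det L,\qquad
H_{12}=\tau_1\sum_j\sqrt{\ts^{(1)}_js^{(2)}_j}\ \omega_j .
\label{eq:sov}
\end{equation}
Under $\prod_idp_i$ the pair $(\tau_1,\tau_2)$ has a density independent of $a$. Given this pair,
the chain is a random chain and the $\omega_j$ are uniform, independent of each other and of the
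chain.
\end{lemma}

\begin{proof}
Write $p_i=(s_i,|v_i|^2,\sqrt{s_i}\,v_i)$ and take $s^{(1)}=s$. This gives the first identity. Let
$A=\operatorname{diag}(a)$, let $x$ be the column with entries $\sqrt{a_is_i}$, and let $Y$ be the
$N\times\beta$ matrix with rows $\sqrt{a_i}\,v_i$. The real symmetric matrix $A_1=A+xx^T$ has
spectrum $y^{(1)}$, and with $G=(z-A)^{-1}$ its resolvent is $G+Gxx^TG/L_{11}$. Hence
\begin{equation}
\begin{gathered}
1+x^T(z-A_1)^{-1}x=\frac1{L_{11}},\qquad
x^T(z-A_1)^{-1}Y=-\frac{L_{12}}{L_{11}},\\
1-\operatorname{trace}\big(Y^T(z-A_1)^{-1}Y\big)=\frac{\det L}{L_{11}}.
\end{gathered}
\label{eq:resolvent}
\end{equation}
Write $A_1=O\operatorname{diag}(y^{(1)})O^T$ with $O$ orthogonal. By the first identity in
\eqref{eq:resolvent} and by \eqref{eq:return}, the signs of the columns of $O$ can be chosen so that
$(O^Tx)_j=(y^{(1)}_j\ts^{(1)}_j)^{1/2}$. Define $s^{(2)}_j$ and $\omega_j$ by writing the $j$th row
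of $O^TY$ as $(y^{(1)}_js^{(2)}_j)^{1/2}\omega_j$. The third identity in \eqref{eq:resolvent} then
says that $Q_2/Q_1=\det L/L_{11}$. The second, at $z=0$, is the formula for $H_{12}$.

For fixed $s^{(1)}$, the map from $(v_i)$ to $\big((s^{(2)}_j)^{1/2}\omega_j\big)$ is linear. Its
determinant has absolute value $(\det A/\det A_1)^{\beta/2}=\tau_1^{-\theta}$. Thus $\prod_idp_i$ is
a constant multiple of
$$
\tau_1^\theta\,\prod_{k=1}^2\prod_j\big(s^{(k)}_j\big)^{\theta-1}ds^{(k)}_j\ \prod_jd\omega_j ,
$$
and the substitution $s^{(k)}=(\tau_k-1)w^{(k)}$ gives the remaining assertions.
\end{proof}

The vector $Q_0\overline L$ is a polynomial in $z$ with leading term $z^NI$. We may therefore define
$q_1,\ldots,q_N\in V$ by
\begin{equation}
\frac{\overline L(z)}{\det L(z)}=\frac{Q_0(z)\overline L(z)}{Q_2(z)}
=I+\sum_j\frac{y^{(2)}_jq_j}{z-y^{(2)}_j}.
\label{eq:q}
\end{equation}
Since $\det(Q_0\overline L)=Q_0Q_2$, we have $\det q_j=0$. The $22$ component of \eqref{eq:q} is
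$Q_1/Q_2$, so by \eqref{eq:return}
\begin{equation}
(q_j)_{22}=(1-\tau_2^{-1})\,\tw^{(2)}_j>0 .
\label{eq:q22}
\end{equation}
Hence $q_j\in\CC$. If $H=h_+f_++h_-f_-$, then setting $z=0$ in \eqref{eq:q} gives
\begin{equation}
\sum_jq_j=\frac{h_+}{1+h_+}f_++\frac{h_-}{1+h_-}f_- .
\label{eq:qsum}
\end{equation}

We can now describe the construction. Fix $\Lambda>0$ and a multiplier $\tau_3$.
\begin{enumerate}
\item {\it Choose $(p_1,\ldots,p_N)$ from the measure $\prod_idp_i$, restricted to
$\tr H\le\Lambda$ and normalized. Let $y^{(2)}$ be the roots of $Q_0\det L$.}
\item {\it Make a random step $y^{(2)}\to y^{(3)}$ with multiplier $\tau_3$ and independent weights
$w^{(3)}$.}
\item {\it Form $\kappa=w^{(3)}_1q_1\oplus\cdots\oplus w^{(3)}_Nq_N$ by Lemma \ref{lem:cone}, and put
$Z=(H,\kappa)$.}
\end{enumerate}

\begin{prop}\label{prop:three}
The pair $(y^{(3)},Z)$ satisfies the hypotheses of Lemma \ref{lem:transfer}. The polynomial
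$\chi_Z$ is
\begin{equation}
(z-1)^{N-2}\prod_\pm(z-1-h_\pm)\cdot
\left(1-(\tau_3-1)\Big(\sum_\pm\frac{u_\pm(1+h_\pm)}{z-1-h_\pm}+\frac{1-u_+-u_-}{z-1}\Big)\right),
\label{eq:chi}
\end{equation}
where $u_\pm=(1+h_\pm)\langle\kappa,f_\pm\rangle/h_\pm$.
\end{prop}

\begin{proof}
We have $\tau_1\tau_2=\det(I+H)\le(1+\Lambda)^2$, which bounds the ratios $y^{(3)}_j/a_j$. By
\eqref{eq:triangle} and \eqref{eq:qsum}, $Z$ is bounded as well.

To prove (i), fix $\mu$ and two regular vectors. Let $\nu$ be the difference, for these two vectors,
of the measures $g\mapsto\E[\hP_\mu(y^{(3)})g(Z)]/\hP_\mu(a)$. We must show that $\nu=0$. An element
of $K$ applied to all the $p_i$ preserves their law and fixes $\det L$, hence $y^{(2)}$ and
$y^{(3)}$. It acts in the natural way on $H$ and on the $q_j$. So $\nu$ is $K$-invariant.

Ignore for a moment the restriction $\tr H\le\Lambda$, condition on $(\tau_1,\tau_2)$, and put
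$$
c_1=\Big|\sum_j\sqrt{\tw^{(1)}_jw^{(2)}_j}\ \omega_j\Big|^2,\qquad
c_2=\frac{\kappa_{22}}{1-\tau_2^{-1}}.
$$
By Lemma \ref{lem:cone} and \eqref{eq:q22}, the law of $c_2$ given the $p_i$ and $w^{(3)}$ is that of
$\tw^{(2)}_1w^{(3)}_1\oplus\cdots\oplus\tw^{(2)}_Nw^{(3)}_N$. This law depends only on the chain
$a\to y^{(1)}\to y^{(2)}\to y^{(3)}$. Hence, by Lemma \ref{lem:sov} and \eqref{eq:moments}, the
conditional expectation of $c_1^{m_1}c_2^{m_2}$ given the chain is $\Gamma_{(m_1,m_2)}$ times a factor
depending only on $m,\theta$ and the multipliers. Since $c_1,c_2\in[0,1]$, Theorem \ref{thm:fact}
shows that the distribution of $(\tau_1,\tau_2,c_1,c_2)$, weighted by
$\hP_\mu(y^{(3)})/\hP_\mu(a)$, is independent of $a$. By \eqref{eq:sov},
$$
1+H_{11}=\tau_1,\qquad |H_{12}|^2=\tau_1(\tau_1-1)(\tau_2-1)\,c_1,\qquad
1+H_{22}=\tau_2+|H_{12}|^2/\tau_1 .
$$
So these four variables determine $H_{11},H_{22},|H_{12}|,\kappa_{22}$, and also the event
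$\tr H\le\Lambda$, by formulas free of $a$. The normalization in (1) is free of $a$ too. Thus $\nu$
annihilates every bounded function of $H_{11},H_{22},|H_{12}|,\kappa_{22}$.

Now let $g$ be any bounded Borel function on $V$ and let $m\ge0$. Averaging over the subgroup
$O(\beta)$ that acts on $X_{12}$ gives $\int g(H)\kappa_{22}^m\,d\nu=0$. Since this holds for all $g$,
the $K$-invariance of $\nu$ shows that the polynomial
$$
F(X)=\int g(H)\,\langle\kappa,X\rangle^m\,d\nu
$$
vanishes on $\CC$. The cone $\CC$ is Zariski dense in the quadric $\det X=0$, which is irreducible
because $\dim V\ge3$. Hence $\det X$ divides $F$. On the other hand $\det\kappa=0$, so $F$ is
annihilated by $4\,\partial_{X_{11}}\partial_{X_{22}}-\Delta_{X_{12}}$, the Laplacian of the quadratic
form $\det$. A harmonic polynomial divisible by the quadratic form is zero. Thus $F=0$ for all $g$ and
$m$. Since $\nu$ has compact support, $\nu=0$.

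To prove (ii), fix the $p_i$ and $w^{(3)}$ and let $a\to1^N$. Almost surely $h_+>h_->0$. We have
$L(z)\to I-H/(z-1)$, so that
$$
Q_2(z)\to(z-1)^{N-2}\prod_\pm(z-1-h_\pm),\qquad
\frac{\overline L(z)}{\det L(z)}\to\sum_\pm\frac{z-1}{z-1-h_\pm}\,f_\pm .
$$
Hence $y^{(2)}_1\to1+h_+$ and $y^{(2)}_2\to1+h_-$, while the other entries tend to $1$. Taking residues,
$q_1$ and $q_2$ tend to the two terms on the right of \eqref{eq:qsum}. The other $q_j$ lie in $\CC$ and
their sum tends to zero, so each tends to zero. By Lemma \ref{lem:cone} and \eqref{eq:triangle} we get
$u_+\to w^{(3)}_1$ and $u_-\to w^{(3)}_2$. Comparing \eqref{eq:chi} with \eqref{eq:step} for the third
step gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Part a) for $r=2$ was proved above, so let $r=3$. By Proposition \ref{prop:closed} we may assume that
exactly three entries $b_1,b_2,b_3$ differ from $1$. Two of them lie on the same side of $1$. After
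inverting $a$ and $b$ if necessary, we may assume that $b_1\ge b_2>1$.

Apply Proposition \ref{prop:three} with $\tau_3=b_3$ and $\Lambda>b_1+b_2$. By Lemma
\ref{lem:transfer}, $\chi_Z$ has the law of \eqref{eq:chi} with $(u_+,u_-)$ replaced by
$(w^{(3)}_1,w^{(3)}_2)$, which is independent of $H$. The point $(0,0)$ is in the support of this pair
because $N\ge3$. The point $(b_1-1,b_2-1)$ is in the support of $(h_+,h_-)$, as we see by taking
$p_1=(b_1-1,0,0)$, $p_2=(0,b_2-1,0)$ and the other $p_i$ zero. At these values \eqref{eq:chi} becomes
$(z-1)^{N-3}(z-b_1)(z-b_2)(z-b_3)$. So $(a,b)$ is a positive pair.

For b), apply a) to the pair $(e^{a/n},e^{b/n})$, and let $\nu_n$ be the image of its measure under
$y\mapsto n\log y$. By \eqref{eq:support}, all the $\nu_n$ are supported on the compact set where
$\max y\le\max a+\max b$ and $\sum y_i=\sum(a_i+b_i)$. Let $\nu$ be a weak limit point. Taking
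$\mu=\lfloor nx\rfloor$ in \eqref{eq:conj} and using Proposition \ref{prop:OO} b), we obtain
\eqref{eq:conjadd} for $x_1\ge\cdots\ge x_N\ge0$. Both sides are entire in $x$, so the identity holds
for all $x$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fact} holds for every $\beta>0$ and every number of steps. The restrictions in
Theorem \ref{thm:pos} arise only when $\Gamma_m$ is interpreted as a moment. The variable $\xi$ exists
only for $\beta\ge1$, and the cone $\CC$ only for integer $\beta$. To treat four steps in the same way
one would need a Euclidean Jordan algebra of rank three in place of $V$, and these exist only for
$\beta=1,2,4,8$.
\end{remark}

\end{document}
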